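# A short proof of the Hall–Paige conjecture and of the synchronization theorem for affine and diagonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bray, Cai, Cameron, Spiga and Zhang proved that a primitive group which is not almost simple is synchronizing if and only if it is separating. Almost all the difficulty lies in the Hall–Paige conjecture. We give a short proof of their theorem, including a proof of that conjecture. The main new ingredient is an elementary matching argument, which replaces the computer calculations for the sporadic groups by one inequality between a rank and a character degree.

## 1. Introduction

All groups and sets are finite. Let $G$ be a transitive permutation group on $\Omega$.

- $G$ is *synchronizing* if, for every non-bijective map $t:\Omega\to\Omega$, the monoid $\langle G,t\rangle$ contains a constant map.
- $G$ is *non-separating* if there are sets $A,B\subseteq\Omega$ with $|A|,|B|>1$ and $|gA\cap B|=1$ for all $g\in G$. Averaging over $g$ then gives $|A||B|=|\Omega|$. Otherwise $G$ is *separating*.

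**Theorem A** (Bray–Cai–Cameron–Spiga–Zhang [2]). *A primitive group which is not almost simple is synchronizing if and only if it is separating. A primitive group of simple diagonal type with at least three socle factors is neither.*

A *complete mapping* of a group $G$ is a permutation $\phi$ of $G$ such that $x\mapsto x\phi(x)$ is also a permutation. Equivalently, it is a list of $|G|$ equations $xy=z$ in which each of $x,y,z$ runs through $G$. Call $G$ *admissible* if it has a complete mapping. Call $G$ *bad* if its Sylow 2-subgroups are nontrivial and cyclic, and *good* otherwise. Hall and Paige [11] showed that bad groups are not admissible, and conjectured the converse.

**Theorem B** (Hall–Paige, Wilcox, Evans, Bray). *Every good group is admissible.*

### Previous proofs

Theorem A is deduced from Theorem B both in [2] and in the recent survey [4]. The original proof of Theorem B occupies four papers.

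- Hall and Paige [11] treated soluble and alternating groups.
- Wilcox [15] reduced the problem to simple groups and treated the groups of Lie type.
- Evans [9] treated the Tits group and 25 sporadic groups, using extensive computer algebra.
- Bray [2] treated $J_4$ by computing with an action of rank 20 and degree $3\,980\,549\,947$.

Eberhard, Manners and Mrazović [8] proved Theorem B for large groups by a nonabelian circle method. Together with Wilcox's work, their explicit estimates cover everything except $M_{11}$ and $M_{12}$. This avoids the large computations, but requires a long analytic argument. Müyesser and Pokrovskiy [12] gave another proof for sufficiently large groups.

### What is new

The main new result is the following criterion, obtained from Lemma 1 and Proposition 3.

> Let $H<G$ be admissible. Suppose the permutation character of $G$ on $G/H$ is multiplicity-free of rank $r\ge3$, and its nontrivial constituents have degree at least $2r^2$. Then $G$ is admissible.

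The proof uses only Schur's lemma, Cauchy–Schwarz and augmenting paths. Applying the criterion requires no double coset representatives, intersection numbers or subdegrees. For example, the computation for $J_4$ in [2] is replaced by the inequality $1333\ge2\cdot7^2$.

The rest of the proof follows the strategy of [2, 11, 15], with shorter arguments. The reduction to simple groups needs neither the soluble case nor Frobenius's theorem. For groups of Lie type, one induction replaces the case-by-case construction of reduced words.

We assume no result about complete mappings. Beyond elementary facts, we use the O'Nan–Scott theorem, the classification of finite simple groups, the standard structure of groups of Lie type, and published ranks and character degrees [3, 6]. Thus the proof, like its predecessors, depends on the classification. Some of the published data were originally found by computer, but no further computation is needed.

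## 2. Theorem B implies Theorem A

We use Neumann's criterion [13]: $G$ is non-synchronizing if and only if there are a partition of $\Omega$ into $k$ parts, with $1<k<|\Omega|$, and a set $A$ such that every $gA$ meets every part exactly once. (In one direction, take the kernel and image of an element of least rank in $\langle G,t\rangle$. In the other, let $t$ send each part to its point in $A$.) Taking $B$ to be a part shows that non-synchronizing groups are non-separating.

By the O'Nan–Scott theorem [7, Chapter 4], a primitive group which is not almost simple falls under one of the following three cases.

**Product action.** Here $\Omega=(\mathbb Z/q)^m$ and $G\le S_q\wr S_m$, with $q,m\ge2$. A *line* is a set obtained by fixing all coordinates but one. The group $G$ permutes the lines, and each line meets each fibre of the coordinate sum once. So $G$ is non-synchronizing.

**Affine type, or diagonal type with two factors.** Here $\Omega$ is a group $K$, and $G$ contains all left and right multiplications of $K$. Suppose $A,B$ witness non-separation. Since $|Ak\cap B|=1$, every $k\in K$ is uniquely of the form $a^{-1}b$ with $a\in A$ and $b\in B$. So the sets $a^{-1}B$, for $a\in A$, partition $K$. Each is a $G$-image of $B$, and therefore meets every $gA$ once. So $G$ is non-synchronizing.

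**Diagonal type with $m\ge3$ factors.** Here $\Omega=T^m/D$, where $T$ is nonabelian simple and $D$ is the diagonal subgroup. Elements of $G$ are composites of left multiplications, coordinate permutations, and automorphisms of $T$ applied to all coordinates. So $G$ permutes the images in $\Omega$ of the lines of $T^m$.

A bad group has a subgroup of index 2, because a generator of a Sylow 2-subgroup is an odd permutation in the regular action. Hence $T$ is good and has a complete mapping $\phi$. The functions
$$f_2(a,b)=ab^{-1},\qquad f_3(a,b,c)=ab^{-1}\phi(cb^{-1})=ac^{-1}\cdot(cb^{-1})\phi(cb^{-1})$$
are bijective in each variable and invariant under simultaneous right multiplication.

Split the $m$ coordinates into pairs and at most one triple, and multiply the corresponding functions in a fixed order. This gives a map $\Omega\to T$ which is bijective on every line. Its fibres show that $G$ is non-synchronizing. ∎

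## 3. Fair permutations

Let $G$ be transitive on a set $\Omega$ of size $n$. An *orbital* is an orbit $O$ of $G$ on $\Omega\times\Omega$, and the *rank* is the number of orbitals. The *valency* of $O$ is $k_O=|O|/n$. Each point is the first entry of $k_O$ pairs in $O$, and the second entry of $k_O$ pairs. The valencies sum to $n$.

Call a permutation $\pi$ of $\Omega$ *fair* if each orbital $O$ contains exactly $k_O$ of the pairs $(x,\pi x)$. The next lemma reformulates the construction of Hall and Paige [11, Theorem 1], as extended by Wilcox [15].

**Lemma 1.** *If $H\le G$ is admissible and $G/H$ has a fair permutation, then $G$ is admissible. In particular, if $H$ is normal and both $H$ and $G/H$ are admissible, then so is $G$.*

*Proof.* The orbital of $(xH,zH)$ corresponds to the double coset $D=Hx^{-1}zH$, and has valency $|D|/|H|$. Within $D$ there are equally many left and right cosets of $H$, and every left coset meets every right coset. So $H$ has a simultaneous left and right transversal $Y$ in $G$, with $|D|/|H|$ elements in each $D$.

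By fairness, we can index the pairs $(\omega,\pi\omega)$ by $Y$ so that the pair indexed by $y$ lies in the orbital of $(H,yH)$. Write this pair as $(x_yH,x_yyH)$. Then $\{x_y\}$ and $\{x_yy\}$ are left transversals.

Let $\phi$ be a complete mapping of $H$. For $(u,h)\in Y\times H$, write $uh=h'y$ with $h'\in H$ and $y\in Y$, and take the equation
$$(x_yh'^{-1})\cdot\bigl(uh\phi(h)\bigr)=x_yy\,\phi(h).$$
The first factor runs through $G$ because $(u,h)\mapsto(y,h')$ is bijective. The second does because $h\mapsto h\phi(h)$ is bijective. The product does because $\phi$ is bijective and, for each fixed $h$, the map $u\mapsto y$ permutes $Y$.

Finally, if $H$ is normal and $\psi$ is a complete mapping of $G/H$, then $x\mapsto x\psi(x)$ is fair. ∎

A *triangle* in an orbital $O$ is a triple $x,y,z$ of points, not necessarily distinct, with $(x,y),(x,z),(y,z)\in O$.

**Lemma 2** (cf. [15, Corollary 16]). *If every orbital has a triangle, there is a fair permutation. In particular, this holds for 2-transitive actions of degree at least 3.*

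*Proof.* Fix $x\in\Omega$. The sets $\Delta_O=\{y:(x,y)\in O\}$ are the orbits of $G_x$, and $|\Delta_O|=k_O$. The relation $O\cap(\Delta_O\times\Delta_O)$ is nonempty and $G_x$-invariant, so it is a regular bipartite graph of positive degree. By König's theorem it contains a permutation of $\Delta_O$. Take the union of these permutations. ∎

## 4. The matching argument

**Proposition 3.** *Suppose a transitive action has rank $r\ge3$, its permutation character is multiplicity-free, and every nontrivial constituent has degree at least $d=2r^2$. Then it has a fair permutation.*

*Proof.* The character has $r$ constituents, so $n\ge1+(r-1)d>4r^2$.

Take two copies of $\Omega$, called *rows* and *columns*. A *labelling* $c$ assigns an orbital to each row, using each orbital $O$ exactly $k_O$ times. Let $\Gamma_c$ be the bipartite graph in which row $x$ is joined to column $z$ when $(x,z)\in c(x)$. Row $x$ has degree $k(x)=k_{c(x)}$. A perfect matching in any $\Gamma_c$ is a fair permutation.

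Steps 1–3 apply to every labelling. Step 1 is a mixing estimate of the kind familiar from quasirandom groups [10].

**Step 1: an inequality.** Let $R$ be a set of $s>0$ rows, of average degree $\kappa$. Let $e(z)$ be the number of neighbours in $R$ of the column $z$, so that $e$ has mean $\bar e=s\kappa/n$. We claim that if $0<\theta\le1$ and $t$ columns satisfy $e(z)\le(1-\theta)\bar e$, then
$$\theta^2\,\frac{t}{n-t}\le\frac{n}{ds}\Bigl(\frac n\kappa-1\Bigr).\tag{1}$$

Give $\mathbb C^\Omega$ its standard inner product. Let $P_x=|G_x|^{-1}\sum_{g\in G_x}g$, the orthogonal projection onto the $G_x$-invariant functions. By Frobenius reciprocity, $P_x$ has trace 1 on each irreducible constituent $V$. The sum $\sum_{x\in\Omega}P_x$ is central in the group algebra, so it acts on $V$ as the scalar $n/\dim V$. Hence every function $f$ with sum zero satisfies
$$\sum_{x\in\Omega}\|P_xf\|^2\le\frac nd\|f\|^2.$$

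Let $f_x$ be the indicator function of the neighbourhood of row $x$, minus its mean $k(x)/n$. It is $G_x$-invariant, and $\|f_x\|^2=k(x)(n-k(x))/n$. Put $f=\sum_{x\in R}f_x=e-\bar e$. By Cauchy–Schwarz,
$$\|f\|^2=\sum_{x\in R}\langle f_x,P_xf\rangle\le\Bigl(\sum_{x\in R}\|f_x\|^2\Bigr)^{1/2}\Bigl(\frac nd\Bigr)^{1/2}\|f\|.$$
Since $k(n-k)$ is concave in $k$, this gives $\|f\|^2\le s\kappa(n-\kappa)/d$.

On the other hand, $f$ sums to at most $-t\theta\bar e$ on the given $t$ columns, and so to at least $t\theta\bar e$ on the others. Applying Cauchy–Schwarz to each of these two sets gives $\|f\|^2\ge\theta^2\bar e^{\,2}\,tn/(n-t)$. The two bounds yield (1).

**Step 2: few columns have low degree.** Call a column *poor* if its degree is less than $n/(2r)+2$. We claim that at most $n/4$ columns are poor.

Take $R$ to be all the rows. The $r-1$ off-diagonal valencies sum to $n-1$, so
$$\bar e=\kappa=\frac1n\sum_Ok_O^2\ge\frac{(n-1)^2}{n(r-1)}>\frac{n-2}{r-1}.$$
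As $n>4r^2$, this implies $\kappa\ge n/r+4$ and $n/\kappa\le r-\frac12$. Thus poor columns have degree less than $\bar e/2$. If there are $t$ of them, (1) with $\theta=\frac12$ gives
$$\frac t{n-t}\le\frac4{2r^2}\Bigl(r-\frac32\Bigr)=\frac{2r-3}{r^2}\le\frac13,$$
where the last inequality is $(r-3)^2\ge0$. So $t\le n/4$.

**Step 3: augmenting a matching.** Call a row *small* if its degree is less than $n/(2r-2)$. We claim that if a matching $M$ of $\Gamma_c$ covers all small rows, then some matching covers all vertices covered by $M$ and all columns of degree at least $n/(2r)$.

Use augmenting paths to turn $M$ into a maximum matching. This never uncovers a vertex. If the result is perfect, we are done. Otherwise choose an uncovered row $x_0$, and let $R$ be the set of rows reachable from $x_0$ by alternating paths. Put $s=|R|=\sigma n$.

Every neighbour of $R$ is matched to a row of $R\setminus\{x_0\}$, so $R$ has fewer than $s$ neighbours. Since $x_0$ is not small, $\sigma>1/(2r-2)$.

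If $s_O$ rows of $R$ have label $O$, then $s_O\le k_O$. Hence the average degree $\kappa$ of $R$ satisfies
$$s\kappa=\sum_Os_Ok_O\ge\sum_Os_O^2\ge s^2/r.$$
More than $n-s$ columns have no neighbour in $R$. So (1) with $\theta=1$ gives $d(1-\sigma)<r/\sigma-1$, that is,
$$2r^2\sigma(1-\sigma)+\sigma-r<0.$$
The left side is concave in $\sigma$. Its values at $\sigma=1/(2r-2)$ and $\sigma=1-1/(2r)$ are, respectively,
$$\frac{r(r-2)}{2(r-1)^2}+\frac1{2r-2}>0\qquad\text{and}\qquad\frac12-\frac1{2r}>0.$$
Therefore $\sigma>1-1/(2r)$. Every column of degree at least $n/(2r)$ thus has a neighbour in $R$, and so is covered.

**Step 4: exchanging two labels.** Consider pairs $(c,M)$, where $c$ is a labelling and $M$ is a matching of $\Gamma_c$ covering all small rows.

Such pairs exist. Some valency is at least $n/r$, so at most $r-1$ valencies are less than $n/(2r-2)$, and these have sum less than $n/2$. From each corresponding orbital $O$, greedily choose $k_O$ pairs, never repeating a row or a column. This is possible because $j<n/2$ earlier choices exclude at most $2jk_O<|O|$ pairs of $O$. Label the chosen rows by the orbitals of their pairs, and distribute the remaining labels arbitrarily.

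Choose $(c,M)$ with $|M|$ as large as possible, and suppose a column $z$ is uncovered. Each orbital $O$ contains exactly $k_O$ pairs $(x,z)$ and labels exactly $k_O$ rows. So there is a permutation $x\mapsto x'$ of the rows such that
$$(x,z)\in c(x')\quad\text{for all }x.$$
Fewer than $n/2$ rows are small, and at most $n/4$ rows are matched to poor columns. We can therefore choose a row $x$ which is not small and such that neither $x$ nor $x'$ is matched to a poor column. We allow $x=x'$.

Exchange the labels of $x$ and $x'$. Delete from $M$ any edges at these rows, and add the edge $(x,z)$. This is a matching in the new graph. It covers all small rows, since $x$ is covered and $x'$ has received the old label of $x$.

The exchange lowers each column degree by at most 2. The columns just uncovered were not poor, so they still have degree at least $n/(2r)$. By Step 3, the new graph has a matching which covers all its small rows, all columns covered by $M$, and $z$. This contradicts the choice of $(c,M)$. Hence $M$ is perfect. ∎

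## 5. Reduction to simple groups

The results of this section are due to Wilcox, and Lemma 5 builds on earlier work of Evans; see [15, §2].

**Lemma 4.** *Let $N=\{1,t\}$ be a normal subgroup of order 2 in $G$. If $G/N$ is admissible and has even order, then $G$ is admissible.*

*Proof.* The element $t$ is central. Let $X_iY_i=Z_i$, for $i\in I$, be a complete mapping of $G/N$. Choose $s\notin N$ with $s^2\in N$. The rules $Y_{\sigma i}=Y_is$ and $Z_{\tau i}=Z_is$ define fixed-point-free involutions $\sigma,\tau$ of $I$. A union of two perfect matchings is bipartite, so there is $J\subseteq I$ with $\sigma J=\tau J=I\setminus J$.

For $i\in J$, choose $y_i\in Y_i$ and $z_i\in Z_i$, and put $y_{\sigma i}=y_is$ and $z_{\tau i}=z_ist$. Now put $x_i=z_iy_i^{-1}\in X_i$ for all $i\in I$. Whether or not $i\in J$, we have $z_{\tau i}y_{\sigma i}^{-1}=x_it$. The equations
$$x_i\cdot y_i=z_i,\qquad (x_it)\cdot(y_{\sigma i}t)=z_{\tau i}t\qquad(i\in I)$$
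therefore form a complete mapping of $G$. ∎

**Lemma 5.** *A good group $G$ with an admissible subgroup $M$ of index 2 is admissible.*

*Proof.* We first find 2-elements $u,v\notin M$ such that $\langle u\rangle$ and $\langle v\rangle$ are not conjugate. Choose a 2-element $u\notin M$, put $U=\langle u\rangle$, and suppose no suitable $v$ exists. Then the 2-elements outside $M$ are exactly the generators of the conjugates of $U$. There are $|G:N_G(U)|\,|U|/2$ of them.

Let $P$ be a Sylow 2-subgroup. These elements all fix the same number $f$ of points of $G/P$, and $f$ is odd because $|G:P|$ is odd. Each point stabilizer contains $|P|/2$ of them. Double counting gives
$$f\,|G:N_G(U)|\,|U|/2=|G|/2,$$
so $|N_G(U):U|=f$ is odd. A proper subgroup of a 2-group is properly contained in its normalizer, so $U$ is a Sylow 2-subgroup. This contradicts the goodness of $G$, and so $v$ exists.

Form a graph on $M$ by joining $c$ to each $u^{\pm1}cv^{\pm1}$, with independent signs. A closed walk of odd length would give $c=u^icv^j$ with $i,j$ odd, making $\langle u\rangle$ and $\langle v\rangle$ conjugate. So the graph has a bipartition $M=C\sqcup C'$. Then $uCv=C'$ and $uC'=Cv$.

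Replace each equation $ab=c$ in a complete mapping of $M$ by two equations:
$$\begin{array}{lll}a\cdot b=c,&(ua)\cdot(bv)=ucv&\text{if }c\in C;\\(ua)\cdot b=uc,&a\cdot(bv)=cv&\text{if }c\in C'.\end{array}$$
The first factors run through $G$, as do the second factors. The products run through $C$, $C'$, $Cv$ and $C'v$, which partition $G$. ∎

From now on, let $G$ be a counterexample to Theorem B of least order.

**Lemma 6.** *The group $G$ is nonabelian simple of even order.*

*Proof.* The identity map is a complete mapping of any group of odd order, so $|G|$ is even. By Lemma 1, $G$ has no nontrivial normal subgroup of odd order. By Lemma 5, it has no good subgroup of index 2. We use the standard fact, a case of Burnside's transfer theorem, that a bad group has a characteristic subgroup of odd order whose quotient is a cyclic 2-group.

Suppose $N\ne G$ is a minimal normal subgroup. Its order is even. If $N$ is good, then $G/N$ is bad by Lemma 1. So $G$ has a subgroup of index 2 containing $N$. That subgroup is good, a contradiction.

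Thus $N$ is bad. Its characteristic subgroups of odd order are trivial, so it is a cyclic 2-group, and $|N|=2$ by minimality. As $G$ is good, $G/N$ has even order, and so it is bad by Lemma 4.

Choose a normal subgroup $K/N$ of $G/N$, of odd order, with $G/K$ a cyclic 2-group. Then $K$ is a bad normal subgroup of $G$, so it too is a 2-group. Hence $K=N$. Since $N$ is central and $G/N$ is cyclic, $G$ is abelian, and $G\cong C_2\times C_{2^m}$ for some $m\ge1$.

If $m\ge2$, there is a good subgroup of index 2. If $m=1$, then $G\cong(\mathbb F_4,+)$, and multiplication by an element of $\mathbb F_4\setminus\mathbb F_2$ is a complete mapping. Both cases are contradictions. So $G$ is simple, and it is nonabelian because $C_2$ is bad. ∎

## 6. The simple groups

Every proper good subgroup of $G$ is admissible. By Lemma 1, we obtain a contradiction as soon as we find **a proper good subgroup $H$ such that $G/H$ has a fair permutation**. Any group with a Klein four-group as a section is good.

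By the classification, $G$ is alternating, sporadic, the Tits group, or one of the remaining simple groups of Lie type.

### 6.1. Alternating groups, sporadic groups and the Tits group

Lemma 2 applies to the natural 2-transitive actions of $A_m$, for $m\ge5$, and of the five Mathieu groups. It also applies to $HS$ on 176 points and $Co_3$ on 276 points. The stabilizers are
$$A_{m-1},\quad M_{10},\quad M_{11},\quad L_3(4),\quad M_{22},\quad M_{23},\quad U_3(5){:}2,\quad McL{:}2,$$
all of which are good.

For each of the other twenty groups, the table gives a good subgroup $H$ whose permutation character is multiplicity-free of rank $r$. The sporadic actions are listed in [3]; for the Tits group, see [6]. The number $d_0$ is a lower bound for the degrees of the nontrivial constituents. Unless it is starred, it is simply the least degree of a nontrivial irreducible character of $G$, from [6].

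| $G$ | $H$ | $r$ | $2r^2$ | $d_0$ |
|---|---|---|---|---|
| $J_2$ | $U_3(3)$ | 3 | 18 | $36^*$ |
| $McL$ | $U_4(3)$ | 3 | 18 | 22 |
| $Suz$ | $G_2(4)$ | 3 | 18 | 143 |
| $Co_2$ | $U_6(2){:}2$ | 3 | 18 | 23 |
| $Ru$ | ${}^2F_4(2)$ | 3 | 18 | 378 |
| $Fi_{22}$ | $2.U_6(2)$ | 3 | 18 | 78 |
| $Fi_{23}$ | $2.Fi_{22}$ | 3 | 18 | 782 |
| $Fi_{24}'$ | $Fi_{23}$ | 3 | 18 | 8671 |
| $Co_1$ | $Co_2$ | 4 | 32 | 276 |
| ${}^2F_4(2)'$ | $2.[2^8].5.4$ | 5 | 50 | $78^*$ |
| $J_1$ | $L_2(11)$ | 5 | 50 | 56 |
| $He$ | $S_4(4){:}2$ | 5 | 50 | 51 |
| $O'N$ | $L_3(7){:}2$ | 5 | 50 | 10944 |
| $Ly$ | $G_2(5)$ | 5 | 50 | 2480 |
| $\mathbb B$ | $2.{}^2E_6(2){:}2$ | 5 | 50 | 4371 |
| $J_4$ | $2^{11}{:}M_{24}$ | 7 | 98 | 1333 |
| $J_3$ | $L_2(16){:}2$ | 8 | 128 | $323^*$ |
| $HN$ | $2.HS.2$ | 9 | 162 | $760^*$ |
| $\mathbb M$ | $2.\mathbb B$ | 9 | 162 | 196883 |
| $Th$ | ${}^3D_4(2){:}3$ | 11 | 242 | 248 |

For three of the starred entries, the degrees of the constituents are
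$$\begin{aligned}J_2:&\quad100=1+36+63,\\{}^2F_4(2)':&\quad1755=1+78+351+650+675,\\J_3:&\quad6156=1+323+323+324+1140+1215+1215+1615.\end{aligned}$$
For $HN$, the only nontrivial irreducible characters of degree less than 760 are the two of degree 133, and neither occurs.

In every row $d_0\ge2r^2$, so Proposition 3 applies.

### 6.2. Lie rank at least two

We use the standard BN-pair of $G$; see [1, 5]. Let $B$ be a Borel subgroup, and let $(W,S)$ be the Weyl group, with length function $\ell$. Then $G=\bigsqcup_{w\in W}BwB$, and
$$BvB\cdot Bv'B=Bvv'B\quad\text{whenever }\ell(vv')=\ell(v)+\ell(v').\tag{2}$$
Write $\delta(gB,hB)=w$ if $g^{-1}h\in BwB$. For $s\in S$, the cosets of the subgroup $B\cup BsB$ partition $G/B$ into *$s$-panels*. Each panel has at least three points, and distinct points $a,a'$ of an $s$-panel satisfy $\delta(a,a')=s$.

The next proof uses a standard induction on involutions in Coxeter groups (cf. [14]).

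**Lemma 7.** *If $w^2=1$, there are $a,b,c\in G/B$ with $\delta(a,b)=\delta(a,c)=\delta(b,c)=w$.*

*Proof.* We use induction on $\ell(w)$, the case $w=1$ being trivial. Choose a reduced expression for $w$, beginning with $s$, say. Then $\ell(ws)=\ell(sw)<\ell(w)$. By the exchange condition, $ws$ is obtained by deleting one letter of this expression. According as that letter is the first or not, either $ws=sw$ or $\ell(sws)=\ell(w)-2$.

If $\ell(sws)=\ell(w)-2$, take a triple for $sws$, and replace each point by a different point of its $s$-panel. By (2), this is a triple for $w$.

If $ws=sw$, put $v=sw$ and take a triple $a,b,c$ for $v$. For any $a'$ in the $s$-panel of $a$, some $b_0$ in the $s$-panel of $b$ satisfies $\delta(a',b_0)=v$. Indeed, if $a'=a$, take $b_0=b$. Otherwise $\delta(a',b)=sv=vs$, and (2) supplies $b_0$. By (2) again, $\delta(a',b')=w$ for every $b'\ne b_0$ in that panel.

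The same holds for the pairs $(a,c)$ and $(b,c)$. Now choose $a',b',c'$ successively in the three panels. At most one choice of $b'$ and at most two choices of $c'$ are excluded, so we obtain a triple for $w$. ∎

The irreducible reflection group $W$ has an orbit of vectors whose stabilizer is a maximal parabolic subgroup $W_J$, and on which the orbitals are determined by inner products. The standard choices are:

- for $A_m$, the vectors $e_1,\dots,e_{m+1}$;
- for $B_m$ and $D_m$, the vectors $\pm e_i$;
- for a dihedral group, the vertices of the regular polygon;
- for $F_4,E_6,E_7,E_8$, the long roots.

In the last case the valencies are, respectively, $(1,8,6,8,1)$, $(1,20,30,20,1)$, $(1,32,60,32,1)$ and $(1,56,126,56,1)$.

Inner products are symmetric, so every double coset of $W_J$ is its own inverse. Its unique shortest element $w$ therefore satisfies $w^2=1$. Put $H=BW_JB$, a proper subgroup of $G$. Every double coset of $H$ is $HwH$ for such a $w$. Projecting the triples of Lemma 7 to $G/H$ gives a triangle in every orbital, so Lemma 2 gives a fair permutation.

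It remains to see that $H$ is good. In characteristic 2, it contains a Sylow 2-subgroup of $G$. In odd characteristic, since $J\ne\emptyset$, it has a rank-one section $L_2(q)$ or $U_3(q)$ for some odd $q$. These groups contain Klein four-groups.

### 6.3. Lie rank one

Here $G$ is $L_2(q)$, $U_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. It is 2-transitive on $G/B$, and $B=U\rtimes C$. The subgroup $U$ is a Sylow subgroup for the defining characteristic, $|G:B|=|U|+1$, and $C$ is a cyclic two-point stabilizer.

If $B$ is good, take $H=B$ and use Lemma 2. Otherwise $|U|$ is odd and $|C|$ is even. We then take $H=U$ and construct a fair permutation of $G/U$.

Any involution of $G$ interchanges two points of $G/B$. By 2-transitivity, some involution $w$ interchanges the two points defining $C$. The proper subgroup $N=C\rtimes\langle w\rangle$ contains a Klein four-group, so it has a complete mapping $\phi$.

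We have $G=UC\sqcup UCwU$ and $|G\setminus B|=|C||U|^2$. Hence the double cosets $UxU$, for $x\in N$, are distinct and exhaust $G$. The orbital indexed by $x$ has valency 1 if $x\in C$, and valency $|U|$ if $x\in Cw$.

Write $C=\langle c\rangle$, and define a permutation $\rho$ of $N$ by
$$\rho(c^{-i})=c^iw,\qquad\rho(wc^{-i})=wc^{i+1}w\qquad(0\le i<|C|).$$
The corresponding values of $x^{-1}\rho(x)$ are $c^{2i}w$ and $c^{2i+1}w$. They cover $Cw$ exactly twice.

Split $G/B$ into $(|U|+1)/2$ pairs. By 2-transitivity, each pair can be written as $\{gB,gwB\}$; fix one such $g$ for each pair. The points of $G/U$ above that pair are the distinct cosets $gxU$, for $x\in N$.

Above one pair, use the permutation $gxU\mapsto gx\phi(x)U$. It uses every orbital once. Above each of the other $(|U|-1)/2$ pairs, use $gxU\mapsto g\rho(x)U$. In total, each orbital indexed by $C$ is used once, and each orbital indexed by $Cw$ is used $1+(|U|-1)=|U|$ times. The resulting permutation is fair.

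Every case gives a contradiction. This proves Theorem B, and hence Theorem A. ∎

## References

1. N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.
2. J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga and H. Zhang, The Hall–Paige conjecture, and synchronization for affine and diagonal groups, *J. Algebra* 545 (2020), 27–42.
3. T. Breuer and K. Lux, The multiplicity-free permutation characters of the sporadic simple groups and their automorphism groups, *Comm. Algebra* 24 (1996), 2293–2316.
4. P. J. Cameron, Synchronizing groups and weakly perfect graphs: a survey, arXiv:2609.12811 (2026).
5. R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.
6. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
7. J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.
8. S. Eberhard, F. Manners and R. Mrazović, An asymptotic for the Hall–Paige conjecture, *Adv. Math.* 404 (2022), 108423.
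9. A. B. Evans, The admissibility of sporadic simple groups, *J. Algebra* 321 (2009), 105–116.
10. W. T. Gowers, Quasirandom groups, *Combin. Probab. Comput.* 17 (2008), 363–387.
11. M. Hall and L. J. Paige, Complete mappings of finite groups, *Pacific J. Math.* 5 (1955), 541–549.
12. A. Müyesser and A. Pokrovskiy, A random Hall–Paige conjecture, *Invent. Math.* 240 (2025), 779–867.
13. P. M. Neumann, Primitive permutation groups and their section-regular partitions, *Michigan Math. J.* 58 (2009), 309–322.
14. R. W. Richardson and T. A. Springer, The Bruhat order on symmetric varieties, *Geom. Dedicata* 35 (1990), 389–436.
15. S. Wilcox, Reduction of the Hall–Paige conjecture to sporadic simple groups, *J. Algebra* 321 (2009), 1407–1428.
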